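# Electroweak breaking without tree-level tuning from low-scale SUSY breaking

Claude

*Autonomous unpublished manuscript*

**Abstract.** Low-scale SUSY breaking was proposed as a way to keep the electroweak fine tuning $\Delta$ below 10 for soft masses up to 500 GeV. With a 125 GeV Higgs boson the known models give $\Delta\simeq2\mu^2/m_h^2$, above 100 for TeV higgsinos. We remove this tuning by combining a shift symmetry of the Kähler potential with a holomorphic hard potential. The tree-level vacuum is then exactly independent of the SUSY breaking scale and of all superpartner masses, and the one-loop quadratic divergence does not move it. With only the MSSM fields and the goldstino multiplet, the model attains a one-loop lower bound on $\Delta$ that holds for arbitrary hard terms. For 1.2 TeV higgsinos and 1.4 TeV stops it gives $\Delta\simeq24$ instead of 184. A twin version gives, to logarithmic accuracy, $\Delta\simeq5$ for 3 TeV stops (14 if the top Yukawa coupling is also varied).

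## 1. Low-scale SUSY breaking with a shift symmetry

Suppose that SUSY is broken by a singlet chiral superfield $T$ whose auxiliary component has size $F$, and that $T$ couples to the observable fields through operators suppressed by a scale $M$. Soft masses are then of order $\tilde m=F/M$, and hard quartic couplings are of order $\tilde m^2/M^2$. For $M$ in the multi-TeV range the hard terms can dominate the Higgs quartic coupling [1]. In refs. [2,3] this was used to lower the fine tuning by an order of magnitude, with $\Delta\le10$ for $\tilde m\lesssim500$ GeV. In those models, however, the Higgs mass parameter is still a difference of terms of order $\tilde m^2$.

We eliminate these terms with two known ingredients. One is a shift symmetry of the Higgs Kähler potential, which leaves one doublet massless [4]. It has been used for high-scale SUSY breaking, where the quartic coupling vanishes and the weak scale is tuned [5]. The other is the holomorphic hard quartic [6]. What is new is their combination at low $M$, the exact results below, and the consequences for the tuning.

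Take real scalars $X^a$, $a=1,\dots,N$, in a real representation of the gauge group. Let $U(X)\ge0$ be any real invariant polynomial, with a minimum $U(X_0)=0$. Promote the $X^a$ to chiral superfields $Z=(X+iY)/\sqrt2$, denote the matter fields by $\Phi$, and consider

$$
K=K(T,\bar T,Y,\Phi,\bar\Phi),\qquad W=T\,w(Z)+W_{\rm Yuk}(Z,\Phi),\qquad w=F+\frac{U(\sqrt2Z)}{2F}. \tag{1}
$$

Here $K$ does not depend on $X$, is even in $Y$ at $\Phi=0$, and has no term linear in $\Phi$. The Yukawa superpotential is at least quadratic in $\Phi$. The gauge kinetic functions depend only on $T$, and there is no Fayet–Iliopoulos term. The shift $X\to X+c$ is thus broken only by $U$ and by the gauge and Yukawa couplings.

Call $\Sigma$ the set $T=Y=\Phi=0$, and normalize the Kähler metric to the identity there. We take $T=0$ to be a maximum of $K_{T\bar T}$ at $Y=\Phi=0$. Otherwise $K$ is arbitrary, and no expansion in $1/M$ is made. The theory has three properties.

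*a)* For every $X$, the potential is stationary on $\Sigma$ with respect to $T$, $Y$ and $\Phi$, and

$$
V|_\Sigma=\Big(F+\frac{U(X)}{2F}\Big)^2 . \tag{2}
$$

Its minimum on $\Sigma$ is $X_0$, whatever $F$ and $K$ may be.

*b)* At $X_0$ the fields $X$ mix with no other scalar, and their mass matrix is the Hessian $U''(X_0)$.

*c)* The one-loop quadratic divergence on $\Sigma$ is a constant multiple of (2), so it does not move the minimum.

To derive *a)*, write $V=K^{i\bar j}W_i\bar W_{\bar j}+V_D$. Near $\Sigma$ the entries of the metric that connect $T$, $Z$ and $\Phi$ to each other vanish at least linearly in $(Y,\Phi)$. So do the $D$-terms, which are linear in $\partial K/\partial Y$ and $\partial K/\partial\Phi$. Moreover,

$$
W_Z=\frac{T\,\nabla U}{\sqrt2F}+O(\Phi^2),\qquad W_\Phi=O(\Phi).
$$

Every term of $V$ except $K^{T\bar T}|w|^2$ is therefore at least quadratic in $(T,Y,\Phi)$. In that remaining term, $|w|^2$ is even in $Y$ because $U$ is real, and $K^{T\bar T}$ has no linear part. This proves *a)*.

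At $X_0$ we also have $\nabla U=0$, so $W_Z$ and $w-F$ start at second order in the fluctuations. The quadratic part of $V$ is

$$
\tfrac12\,\delta X\cdot U''\,\delta X+\tfrac12\,Y\cdot\big(m_Y^2-U''+M_D^2\big)Y+(\text{terms in }T\text{ alone or }\Phi\text{ alone}). \tag{3}
$$

Here $m_Y^2=F^2\partial_Y^2K^{T\bar T}$, and $M_D^2$ comes from $V_D$. This proves *b)*. The point is a vacuum when the squared masses of $Y$, $T$ and $\Phi$ are positive, which is a set of inequalities on $K$.

If the maximum of $K_{T\bar T}$ is displaced from $T=0$, the point $X_0$ remains stationary. Every term of $V$ containing $W_Z$ is still a product of two factors that vanish there.

For *c)* we use the supertrace formula of a general $N=1$ theory [7]. It expresses ${\rm Str}\,\mathcal M^2$ as terms proportional to the $D$ fields plus a term bilinear in the auxiliary fields $F^i,\bar F^{\bar j}$. The coefficient of the latter is built from the Ricci tensor of $K$ and from the gauge kinetic functions. On $\Sigma$ the only nonzero auxiliary field is $F^T=-w$, and the coefficient is independent of $X$ by the shift symmetry. Hence ${\rm Str}\,\mathcal M^2\propto w^2=V|_\Sigma$.

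## 2. A minimal model

For $N=4$ no fields are needed beyond those of refs. [1–3]. Let $H$ and $H'$ be the doublets with real components $X/\sqrt2$ and $Y/\sqrt2$. The MSSM doublets are

$$
H_2=(H+iH')/\sqrt2,\qquad \epsilon H_1^*=(H-iH')/\sqrt2 ,
$$

with signs chosen so that $H_1\!\cdot\!H_2=Z^2/2$. Then

$$
Y^2=|H_1|^2+|H_2|^2-(H_1\!\cdot\!H_2+{\rm h.c.}).
$$

We choose the Standard Model (SM) potential $U=\frac\lambda4(X^2-v^2)^2$ and

$$
W=T\Big[F+\frac{\lambda}{8F}\big(4H_1\!\cdot\!H_2-v^2\big)^2\Big]+\sqrt2\,y\,H_2\!\cdot\!Q\,t^c+\dots, \tag{4}
$$

$$
\begin{aligned}
K={}&|T|^2-\frac{\alpha_t|T|^4}{4M^2}+\Big[1+\alpha_\mu\frac{T+\bar T}{M}-\alpha_Y\frac{|T|^2}{M^2}\Big]Y^2-\frac{\alpha_4|T|^2Y^4}{M^4}\\
&+\sum_\Phi\Big(1-\alpha_\Phi\frac{|T|^2}{M^2}\Big)|\Phi|^2 .
\end{aligned}\tag{5}
$$

All parameters are real, and $y$ is the SM top Yukawa coupling. The higgsino mass is $|\mu|=|\alpha_\mu|\tilde m$. The sgoldstino and sfermion squared masses are $\alpha_t\tilde m^2$ and $\alpha_\Phi\tilde m^2$, which we take positive. There is no stop mixing, because $F^Z=0$ on $\Sigma$ and the matter metric has no term linear in $T$.

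With $a=\alpha_Y+2\alpha_\mu^2$, inversion of the metric gives

$$
\frac1{K^{T\bar T}}=1-\frac{\alpha_t|T|^2+aY^2}{M^2}-\frac{\alpha_4Y^4}{M^4}+2\alpha_\mu(\alpha_Y+\alpha_\mu^2)\frac{(T+\bar T)Y^2}{M^3}+\dots \tag{6}
$$

so that $m_Y^2=2a\tilde m^2$. By (3), the vacuum has $\tan\beta=1$ and the exact tree-level spectrum

$$
m_h^2=2\lambda v^2,\quad m_A^2=m_Y^2-m_h^2,\quad m_H^2=m_Y^2+M_Z^2,\quad m_{H^\pm}^2=m_Y^2+M_W^2 . \tag{7}
$$

The light Higgs boson is a fluctuation of $X$, and the metric is constant on $\Sigma$. Its gauge, Yukawa and cubic couplings therefore equal those of the SM at tree level.

A holomorphic quartic is negative in some directions and can endanger the vacuum [8]. To examine this we integrate out $T$ using (6). As in ref. [2] we drop operators of dimension six, together with relative corrections of order $v^2/M^2$. This gives

$$
V=F^2+\tfrac12m_Y^2Y^2+\eta Y^4+\frac\lambda4\Big[(X^2-Y^2-v^2)^2-4(X\!\cdot\!Y)^2\Big]+V_D, \tag{8}
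$$

$$
\eta=\frac{\tilde m^2}{M^2}\Big[a^2+\alpha_4-\frac{4\alpha_\mu^2(\alpha_Y+\alpha_\mu^2)^2}{\alpha_t}\Big].
$$

Using $(X\!\cdot\!Y)^2\le X^2Y^2$ and $V_D\ge0$, and completing the square,

$$
V-F^2\ \ge\ \frac\lambda4\big(X^2-3Y^2-v^2\big)^2+\tfrac12\big(m_Y^2-2\lambda v^2\big)Y^2+(\eta-2\lambda)Y^4 . \tag{9}
$$

Our vacuum is thus the global minimum of (8) whenever $m_Y^2>2\lambda v^2$ and $\eta\ge2\lambda$. The stabilizing term $\eta Y^4$ respects the shift symmetry, so it does not affect *a)*–*c)*.

As an example, take $M=5$ TeV, $\tilde m=2.4$ TeV, $|\alpha_\mu|=1/2$, $\alpha_Y=0$, $\alpha_t=2$ and $\alpha_4=1$. Then $|\mu|=1.2$ TeV, $m_Y=2.4$ TeV and $\eta=0.28$, which is sufficient for any $\lambda\le0.13$.

## 3. The fine tuning problem of low-scale SUSY breaking

We measure the tuning by $\Delta=\max_p|\Delta_p|$, with $\Delta_p=\partial\ln v^2/\partial\ln p$ [9]. Suppose there is one light SM-like doublet, as the Higgs data indicate, with effective potential $m_{\rm eff}^2|H|^2+\lambda_{\rm eff}|H|^4$. Up to the order-one variation of $\lambda_{\rm eff}$,

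$$
\Delta_p=-\frac{2}{m_h^2}\,\frac{\partial m_{\rm eff}^2}{\partial\ln p}. \tag{10}
$$

The existing models face three difficulties.

*1)* The measured $m_h$ fixes the denominator of (10), so the tuning can no longer be lowered by enlarging the quartic coupling. In addition, a generic hard quartic $\lambda$ generates a mass term of order $6\lambda\Lambda^2/16\pi^2$, where $\Lambda$ is the cutoff.

*2)* The higgsino mass and the Higgs soft masses enter $m_{\rm eff}^2$ at tree level. This gives $|\Delta_{\mu^2}|\simeq2\mu^2/m_h^2$, both in ref. [3] (its eq. (14)) and in the later non-linear MSSM, for which ref. [10] obtains $\Delta\approx80$. Requiring $\Delta\le10$ means $|\mu|\le280$ GeV.

At low $F$, however, the lightest superpartner is the gravitino $\tilde G$ and decays to it are prompt. For decays to $h\tilde G$, higgsinos are excluded up to about 1 TeV [11], although the limit depends on the branching ratios. A 1 TeV higgsino costs $\Delta\simeq130$.

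Some ways around the higgsino bound are known. In ref. [12] the Higgs is a Goldstone boson of $SO(5)/SO(4)$. That model needs two extra singlets and large couplings, and retains a tree-level tuning $f^2/v^2$, where $f$ is the symmetry breaking scale. A non-holomorphic higgsino mass [13] avoids the $\mu^2$ term, but leaves the Higgs soft masses unprotected. Scherk–Schwarz breaking gives a massless doublet with heavy higgsinos, but requires a fifth dimension [14].

*3)* The top–stop loop remains, even for low $M$. Its effect is familiar in the MSSM (see e.g. [15]). We now show that hard terms cannot reduce the associated sensitivity.

We use the one-loop potential $\frac1{64\pi^2}{\rm Str}\,\mathcal M^4\big[\ln(\mathcal M^2/M^2)-\frac32\big]$, with parameters defined at the scale $M$, and introduce

$$
\ell(m)=m^2\Big(1+\ln\frac{M^2}{m^2}\Big). \tag{11}
$$

A real scalar whose squared mass is $m^2+cX^2$ contributes $-c\,\ell(m)/16\pi^2$ to $m^2_{\rm eff}$. A Weyl fermion contributes $-2$ times as much.

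For arbitrary $K$ and $W$ with the MSSM fields and $T$, and neglecting flavour mixing, the stop mass matrix to order $|H|^2$ is

$$
\begin{pmatrix}m_L^2+(y^2+\delta_L)|H|^2&yX_tH\\ (yX_tH)^*&m_R^2+(y^2+\delta_R)|H|^2\end{pmatrix}.
$$

The $y^2|H|^2$ entries are the squared top mass. The $\delta_{L,R}$ collect the $D$-terms and the hard terms, the latter arising from the curvature term $R_{i\bar jk\bar l}F^k\bar F^{\bar l}$. The stop contribution to $16\pi^2m_{\rm eff}^2$ is therefore

$$
-3\Big[(y^2+\delta_L)\ell(m_L)+(y^2+\delta_R)\ell(m_R)+y^2|X_t|^2\,\frac{\ell(m_L)-\ell(m_R)}{m_L^2-m_R^2}\Big]. \tag{12}
$$

Define the variation of $y$ as a common rescaling of all couplings that violate $t^c$ number. It leaves $X_t$, $\delta_{L,R}$ and $m_{L,R}$ fixed. The last term in (12) is non-negative for $m_{L,R}<M$, because $d\ell/dm^2=\ln(M^2/m^2)$. Every such theory therefore obeys, at one loop and with the accuracy of (10),

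$$
\Delta\ \ge\ \Delta_{y^2}\ \ge\ \Delta_t\equiv\frac{3y^2}{8\pi^2m_h^2}\,\big[\ell(m_L)+\ell(m_R)\big]. \tag{13}
$$

## 4. Fine tuning in models with a shift symmetry

The model of Sect. 2 removes the first two difficulties and reaches the bound set by the third. We take them in the same order.

*1)* The coupling $\lambda$ is free and can be chosen to give $m_h=125$ GeV for the stop masses of interest. By *a)* it brings no mass term with it. By *c)* it brings no one-loop quadratic sensitivity.

*2)* Write $U=\frac12m^2X^2+\frac\lambda4X^4+{\rm const}$. At tree level $v^2=-m^2/\lambda$ exactly. The sensitivities to $m^2$ and $\lambda$ are $\pm1$, and those to $F$, $M$ and all the $\alpha$'s vanish. Superpartner masses affect $v$ only through loops, which we now compute.

On $\Sigma$ the SUSY breaking masses scale with $w(X)$. The gradient $\nabla w$ enters the spectrum quadratically, for instance through the mixing of $T$ with $Z$. Both $w$ and $|\nabla w|^2$ are stationary at $X_0$, so these dependences drop out of the one-loop tadpole, for any $\tilde m/M$. Three sets of heavy states remain.

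- Both stops have their squared masses shifted by $y^2X^2/2$.
- The four $Y$ fields have the mass matrix in (3), with ${\rm tr}\,U''=4m^2+6\lambda X^2$ and ${\rm tr}\,M_D^2=(3g^2+g'^2)X^2/4$.
- Each $SU(2)$ gaugino mixes with a higgsino through the matrix $\begin{pmatrix}M_2&gX/2\\gX/2&\mu\end{pmatrix}$, which fixes our sign convention for $\mu$. The bino mixes in the same way, with $M_1$ and $g'$.

In the last case the two squared masses shift by $2M_2(gX/2)^2/(M_2-\mu)$ and $-2\mu(gX/2)^2/(M_2-\mu)$. Applying the rule below (11), for heavy masses well above $v$, gives $m_{\rm eff}^2=m^2+\delta m^2$ with

$$
\begin{aligned}
16\pi^2\delta m^2={}&-3y^2\big[\ell(m_L)+\ell(m_R)\big]+\Big[6\lambda-\frac{3g^2+g'^2}{4}\Big]\ell(m_Y)\\
&+3g^2G(M_2,\mu)+g'^2G(M_1,\mu),
\end{aligned}\tag{14}
$$

$$
G(b,c)=\frac{b\,\ell(b)-c\,\ell(c)}{b-c}.
$$

There are two checks. Replacing every $\ell$ by $\Lambda^2$ reproduces the SM quadratic divergence, $(6\lambda+\frac94g^2+\frac34g'^2-6y^2)\Lambda^2$, as the cancellation in *c)* requires. Also, at $\lambda=0$ the coefficient of $\ln M^2$ agrees with the renormalization group result in eq. (16) of ref. [5], evaluated without stop mixing.

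For a common mass $M_1=M_2=-\mu$, the sensitivity to that mass is

$$
|\Delta_{\mu^2}|=\frac{2\mu^2}{m_h^2}\times\frac{3g^2+g'^2}{16\pi^2}\ln\frac{M^2}{\mu^2}. \tag{15}
$$

For $M=3|\mu|$ the second factor is about $1/50$. The condition $|\Delta_{\mu^2}|\le10$ now allows $|\mu|\le2.0$ TeV instead of 280 GeV. There is no analogue of the $f^2/v^2$ tuning of ref. [12].

*3)* Since $X_t=0$, eq. (14) gives $\Delta_{y^2}=\Delta_t$. The model therefore attains the bound (13) whenever the other sensitivities are smaller.

To see that they can be, take the example of Sect. 2 with $m_L=m_R=1.4$ TeV and $M_1=M_2=1.6$ TeV. We use $y^2=0.72$, $g^2=0.41$ and $g'^2=0.13$. The top loop adds $(3y^4/16\pi^2)\ln(m_L^2/m_t^2)\simeq0.044$ to the quartic coupling, so we set $\lambda=0.085$. Eqs. (10) and (14) give the following values of $|\Delta_p|$.

| $p$ | $y^2$ | $m_L^2$ or $m_R^2$ | $\mu^2$ | $M_2^2$ | $m_Y^2$ | $m^2$ | $F^2$ |
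|---|---|---|---|---|---|---|---|
| $\mu<0$ | 24.3 | 8.7 | 1.6 | 3.7 | 1.2 | 13.5 | 10.7 |
| $\mu>0$ | 24.3 | 8.7 | 5.2 | 6.2 | 1.2 | 2.7 | 4.2 |

Varying $F^2$ rescales all the heavy squared masses together. The sensitivities to $\lambda$, $g^2$, $g'^2$, $M_1^2$ and $M^2$ are also below $\Delta_t$.

Thus $\Delta\simeq24$, whereas the models of refs. [2,3,10] have $|\Delta_{\mu^2}|\simeq184$ for the same higgsino mass. By (13), no theory with these fields, stop masses and $M$ does better at one loop.

For higher loops we have only a power counting estimate, with $\Lambda\sim M$. The superpotential is not renormalized [16], so a mass for $X$ must come from a $D$-term containing both $F^T$ and $\bar F^{\bar T}$. When these attach to vertices of $K$, the result is proportional to $\tilde m^2$, and each extra loop costs a coupling or a factor $\Lambda^2/16\pi^2M^2$. When both attach to the vertex $TU/F$, the first power divergence is of order $\lambda^2\Lambda^2/(16\pi^2)^2$. In our example this is below $m_h^2/10$, even with a combinatorial factor of 100. We expect the gluino and the running of $y$ to change the table by tens of per cent.

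## 5. Fine tuning in a twin model

The bound (13) can be evaded by enlarging the spectrum. Since the construction of Sect. 1 works for any $N$, it applies to the twin Higgs mechanism [17]. We use a singlet to generate the symmetric quartic, as in ref. [18], and hard breaking of the mirror symmetry, as in ref. [19].

Take $X=(X_A,X_B)$ with $N=8$, and two copies of the gauge and matter sectors exchanged by a $Z_2$. Keep the Kähler potential (5), including among the $\Phi$ a singlet $S$ with soft mass $m_S$, and set

$$
W=Tw+\sqrt{\lambda_0}\,S\big(Z^2-\tfrac12f_0^2\big)+W_{\rm Yuk},\qquad U=\tfrac12\sigma X_A^2+\tfrac14\rho X_A^4 . \tag{16}
$$

At $U=0$ and to lowest order in $1/M$, the potential is

$$
\lambda_0\big|Z^2-\tfrac12f_0^2\big|^2+\big|i\sqrt2\mu Y+2\sqrt{\lambda_0}SZ\big|^2+\tfrac12(m_Y^2-4\mu^2)Y^2+m_S^2|S|^2+V_D . \tag{17}
$$

This is a sum of squares for $m_Y\ge2|\mu|$. The small term $U$ is a perturbation, and as in (9) its quartic part is stabilized by $\eta\ge2\rho$.

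On $S=Y=0$ the potential (17) does not depend on $\mu$, and $S$ mixes with $Y$ but not with $X$. The Higgs–singlet mixing that forces small $\mu$ in earlier singlet models [20] is absent.

Let $x=X_A^2$ and $z=X_B^2$, and take a common stop mass $m_{\tilde t}$. To logarithmic accuracy, keeping the top loops in the quartic terms, the one-loop potential is

$$
\frac{\lambda_0}4(x+z-f_0^2)^2+\frac{\delta m_0^2}2(x+z)+\frac{\sigma+\delta\sigma}2x+\frac\rho4x^2+V_t(x)+V_t(z), \tag{18}
$$

$$
V_t(x)=\frac{3y^4x^2}{64\pi^2}\Big(\ln\frac{2m_{\tilde t}^2}{y^2x}+\frac32\Big),\qquad \delta\sigma=\frac{6\rho\,\ell(m_Y)}{16\pi^2},
$$

$$
\delta m_0^2=\delta m^2\big|_{\lambda=0}+\frac{\lambda_0}{16\pi^2}\big[6\ell(m_Y)-4\ell(m_S)\big].
$$

The last bracket follows from (17). The trace of the $Y$ mass matrix contains $-6\lambda_0X^2$, and each real component of $S$ gains $2\lambda_0X^2$. The $S$–$Y$ mixing adds $16\lambda_0\mu^2X^2$ to ${\rm Str}\,\mathcal M^4$, which the singlino–higgsino mixing cancels.

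Define $\kappa'(x)=(3y^4/16\pi^2)\ln(2m_{\tilde t}^2/y^2x)$ and $\kappa=\kappa'+3y^4/16\pi^2$. Subscripts $A$ and $B$ denote their values at $x=v^2$ and $z=f^2-v^2$. The stationarity conditions are

$$
(\rho+\kappa_A)v^2=\kappa_Bz-\sigma-\delta\sigma,\qquad \lambda_0(f^2-f_0^2)=-\delta m_0^2-\kappa_Bz . \tag{19}
$$

Put $\lambda_{\rm eff}=\rho+\kappa_A'+\kappa_B'$. To leading order in $\lambda_{\rm eff}/\lambda_0$, one has $m_h^2=2\lambda_{\rm eff}v^2(1-v^2/f^2)$. Differentiating (19) gives

$$
\begin{aligned}
\lambda_{\rm eff}\,dv^2={}&-\frac{\kappa_B'}{\lambda_0}\Big[d(\delta m_0^2)+(f^2-f_0^2)\,d\lambda_0-\lambda_0\,df_0^2\Big]-d(\sigma+\delta\sigma)\\
&+z\,d\kappa_B-v^2\,d(\rho+\kappa_A),
\end{aligned}\tag{20}
$$

where the variations of $\kappa_{A,B}$ are taken at fixed fields.

Now take $m_{\tilde t}=3$ TeV, $M=9$ TeV, $\lambda_0=0.6$, $m_S=2$ TeV and $f=4.5v$. Keep the other masses and couplings of Sect. 4, with $\mu<0$. Then $\kappa_B'=0.030$ and $\kappa_A'=0.059$, and the Higgs mass requires $\rho=0.046$. The loop corrections are $\delta m_0^2=-0.51\ {\rm TeV}^2$ and $\delta\sigma=0.037\ {\rm TeV}^2$. Eq. (20) gives the following values of $|\Delta_p|$.

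| $p$ | $m_{\tilde t}^2$ | $m_Y^2$ | $\rho$ | $\lambda_0$ | $f_0^2$ | $m_S^2$ | $\sigma$ | $y^2$ |
|---|---|---|---|---|---|---|---|---|
| $\lvert\Delta_p\rvert$ | 4.6 | 5.2 | 4.8 | 4.3 | 1.6 | 1.1 | 0.4 | 14 |

The electroweakino sensitivities are below one. If the measured coupling $y$ is held fixed, as is customary, then $\Delta\simeq5$. With $m_{\tilde t}=4$ TeV and $M=12$ TeV the same formulas give $\Delta\simeq10$.

The supersymmetric twin models of refs. [19,20] reach $\Delta\approx10$ for stops near 2 TeV. Ref. [20] does so with $\mu=500$ GeV and $f=3v$. Here the stops are up to twice as heavy, the higgsinos lie above 1 TeV, and the Higgs couplings deviate from the SM by only about 2.5%.

Part of this gain comes from the smaller logarithm. The shift symmetry is what allows such a low $M$ without Higgs mass terms of order $\tilde m^2$. The twin numbers are also less precise than those of Sect. 4, since $\lambda_0$ grows by about 40% between $m_S$ and $M$, and two-loop corrections of that relative size are to be expected.

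Like refs. [1–3], we have worked in an effective theory, and we have not constructed the physics at $M$. We assume that it respects the shift symmetry, and the twin symmetry where relevant. The smallness of the mass term in $U$ is technically natural but remains an input, like $\mu$ in the MSSM. Under these assumptions the 500 GeV naturalness bound of refs. [2,3] no longer applies. In the minimal model it is replaced by the stop bound (13), and in the twin model all superpartners can lie above 1 TeV, apart from the gravitino and SM-neutral states, with stops at 3–4 TeV.
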